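# Permutations avoiding 14-2-3 are counted by the semi-Baxter numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2013 Baxter and Shattuck conjectured that the vincular patterns 14-2-3 and 2-14-3 are Wilf-equivalent. This is one of the two equivalences they left open in the Wilf classification of vincular patterns of length four. We prove the conjecture by establishing two set-valued equidistributions. The descent top set has the same distribution on the avoiders of 41-2-3, of 2-41-3 and of 3-41-2. The set of right-to-left maxima has the same distribution on the avoiders of 14-2-3 and of 2-41-3.

## 1. Introduction

An *occurrence* of a vincular pattern in a permutation is a subsequence order-isomorphic to the pattern, in which letters not separated by a dash are adjacent. We write $a<b<c<d$ for the letters of an occurrence. Thus 14-2-3 occurs as $ad\cdots b\cdots c$, and 2-14-3 occurs as $b\cdots ad\cdots c$.

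Let $\mathrm{Av}_n(p)$ be the set of permutations of $[n]$ with no occurrence of $p$. Write $p\equiv q$ if $|\mathrm{Av}_n(p)|=|\mathrm{Av}_n(q)|$ for all $n$. Reversal and complementation give trivial equivalences.

### Previous results

Baxter and Shattuck [1, Conjecture 22] left two conjectured equivalences in the classification of vincular patterns of length four:

$$\text{(i)}\quad \text{23-1-4}\equiv\text{1-23-4},\qquad\qquad \text{(ii)}\quad \text{14-2-3}\equiv\text{2-14-3}.$$

Part (i) is the subject of the December 2026 preprint [10], which records part (ii) as still unproved. The following was known about (ii).

- Baxter and Shattuck [1] proved 14-2-3 $\equiv$ 3-2-14.
- Kasraoui [6, Corollary 1.9(b)] proved 2-14-3 $\equiv$ 2-41-3.
- Bouvel, Guerrini, Rechnitzer and Rinaldi [3] enumerated the avoiders of 2-14-3 (plane permutations) and of 2-41-3 (semi-Baxter permutations). They state that they were unable to prove (ii).

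The common counting sequence found in [3] is the sequence of *semi-Baxter numbers* $SB_n=1,2,6,23,104,530,2958,\dots$. With $SB_0=SB_1=1$, it satisfies, for $n\ge2$,

$$(n+3)(n+4)\,SB_n=(11n^2+11n-6)\,SB_{n-1}+(n-2)(n-3)\,SB_{n-2}.$$

### New results

**Theorem 1.** Conjecture (ii) holds: $|\mathrm{Av}_n(\text{14-2-3})|=|\mathrm{Av}_n(\text{2-14-3})|=SB_n$ for all $n$. All twelve vincular patterns of length four whose only adjacency is between 1 and 4 are Wilf-equivalent.

Together with (i), this completes the Wilf classification of vincular patterns of length four. Nothing below depends on [10].

We deduce Theorem 1 from two finer statements. The *descent top set* of $\pi$ is $\{\pi_i:\pi_i>\pi_{i+1}\}$.

**Theorem 2.** For every $T\subseteq[n]$, the number of permutations in $\mathrm{Av}_n(p)$ with descent top set $T$ is the same for $p=$ 41-2-3, 2-41-3 and 3-41-2.

In particular, these three patterns have the same descent polynomials. Taking $T=\{2,4,\dots,n\}$ with $n$ even shows that they are Wilf-equivalent on Dumont permutations of the first kind. Proposition 8 gives a formula for the common number.

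**Theorem 3.** There is a bijection $\mathrm{Av}_n(\text{2-41-3})\to\mathrm{Av}_n(\text{14-2-3})$ that preserves both

- the set of values of the right-to-left maxima, and
- the number of places at which a new minimum can be inserted without creating the respective pattern.

*Proof of Theorem 1 from Theorems 2 and 3.* The twelve patterns form four symmetry classes, represented by 14-2-3, 2-41-3, 41-2-3 and 3-41-2. The last of these is the complement of 2-14-3. Theorem 3 identifies the first two classes, and Theorem 2 identifies the last three. ∎

The proofs of Theorems 2 and 3 are independent. Either theorem alone implies (ii) when combined with the known equivalences above.

### Method

Our starting point is the block decomposition that Zhang and Zhao [8], modifying Zhou, Zang and Yan [9], used for the classical patterns 3412 and 3421. They cut a permutation at a threshold into maximal blocks of small letters and express avoidance as a condition on these blocks. They then sort the blocks, one threshold at a time, while controlling descent tops.

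This decomposition suits our patterns, because an ascent or descent that crosses a threshold is exactly a block boundary. However, the value ranges of our blocks interleave, so the blocks cannot be sorted. We get around this in two ways.

- In Section 2 we sweep through all thresholds and show algebraically that the order of certain groups of blocks does not affect the count.
- In Section 3 we cut at the first letter and reverse the order of the places available to the blocks. We rebuild the blocks using a symmetry of Elizalde and Rubey [4].

Theorem 3 is a vincular counterpart of Stankova's classical equivalence $1423\equiv2413$ [7], which was proved bijectively by Bloom [2].

## 2. Proof of Theorem 2

The *ascent bottom set* of $\pi$ is $\{\pi_i:\pi_i<\pi_{i+1}\}$. By complementation, it suffices to show that this set has the same distribution on the avoiders of

$$\text{14-3-2},\qquad\text{2-14-3},\qquad\text{3-14-2}.$$

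### 2.1. Sweeping the threshold

We use a form of the Françon–Viennot encoding [5]. Let $\pi$ be a permutation of $[n]$ and let $0\le t\le n$. Delete the maximal prefix of $\pi$ consisting of letters greater than $t$. Replace every other maximal factor of such letters by a *mark* $\diamond$. The result is the *configuration* of $\pi$ at level $t$.

For example, $361425$ has configuration $3\diamond1\diamond2\,\diamond$ at level 3 and $3\diamond142\,\diamond$ at level 4.

The configuration at level $t$ arises from the one at level $t-1$ by a *move*. First, $t$ is placed in one of three ways:

- at the *front*;
- immediately *after* a mark, which stays;
- *at* a mark, which it replaces.

Then a new mark is put immediately after $t$ if and only if $t$ is an ascent bottom. We set $\beta_t=1$ in that case and $\beta_t=0$ otherwise. A mark that is present before a move and is not replaced *survives* the move.

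Conversely, consider any sequence of $n$ moves that starts from the empty word and ends without marks. After time $t$, letters are added only in front of the configuration reached at time $t$ or in the places of its marks. Every such place eventually receives a letter. So the words visited are the configurations of the final permutation, and permutations of $[n]$ are in bijection with these sequences of moves.

The *bottom* of a mark is the letter immediately before it. It does not change while the mark exists. A mark *sees* those letters of the configuration that exceed its bottom.

Marks correspond to ascents. The mark of an ascent $ad$ is created by move $a$, is replaced by move $d$, and survives exactly the moves $t$ with $a<t<d$. Such a letter $t$ lies on the same side of $ad$ in $\pi$ as it does of the mark.

Call move $t$ *illegal* in the following situations, where "sees" refers to the configuration before the move.

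| Pattern | Move $t$ is illegal if $t$ is placed |
|---|---|
| 2-14-3 | to the right of a surviving mark that sees a letter on its left |
| 3-14-2 | to the left of a surviving mark that sees a letter on its right |
| 14-3-2 | between a surviving mark and a letter that this mark sees on its right |

In each case, move $t$ is illegal exactly when $t$ is the letter $c$ of an occurrence in $\pi$. Hence $\pi$ avoids the pattern if and only if all its moves are legal.

### 2.2. The states

**Lemma 4.** For each of 2-14-3 and 3-14-2, every configuration reached by legal moves can be given a state $(f,m)$, where $f,m\ge0$ and $h=f+m$ is the number of marks, with the following property. For each $\beta\in\{0,1\}$, the legal moves with $\beta_t=\beta$ lead, one each, to the states

$$(j+\beta,\;h-j)\quad(0\le j\le f),\qquad\quad (j+\beta,\;h-1-j)\quad(0\le j\le\min(f,h-1)).$$

*Proof.* Consider 2-14-3. Call a mark *dirty* if it sees a letter on its left, and *clean* otherwise. We show by induction that the marks consist of $f$ clean marks followed by $m$ dirty ones, for some $f$ and $m$.

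Let $j$ be the number of surviving marks to the left of the new letter. These are the first $j$ marks. There is one placement that replaces no mark for each $0\le j\le h$, and one that replaces a mark for each $0\le j\le h-1$. The move is legal if and only if $j\le f$.

After a legal move, the first $j$ marks are still clean. They are followed by the new mark, if there is one, and it is clean. All remaining marks see $t$ on their left, so they are dirty. This proves the claim and gives the transitions.

For 3-14-2, call a mark dirty if it sees a letter on its right, and let $j$ count the surviving marks to the right of the new letter. The same argument applies with the list of marks read from right to left. ∎

For 14-3-2, a state will be a word in the symbols $F,G_1,G_2,\dots$. Put $|F|=1$ and $|G_k|=k$, and extend this size additively to words. Let $G_0$ denote the empty word.

**Lemma 5.** For 14-3-2, every configuration reached by legal moves can be given a state $w$, where $|w|$ is the number of marks, with the following property. For each $\beta\in\{0,1\}$, the legal moves with $\beta_t=\beta$ are:

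1. one move to $F^\beta w$;
2. for each factorization $w=\alpha F\gamma$, one move to $G_{|\alpha|+1}F^\beta\gamma$ and one to $G_{|\alpha|}F^\beta\gamma$;
3. for each factorization $w=\alpha G_k\gamma$ with $k\ge1$, one move to $G_{|\alpha|}F^\beta G_{k-1}\gamma$.

*Proof.* If a mark sees some letter on its right, call the rightmost such letter its *witness*. A move is illegal if and only if it places $t$ between a surviving mark and its witness.

We show by induction that the list of marks splits into consecutive pieces of two types:

- type $F$: a single mark with no witness;
- type $G_k$: marks $e_1,\dots,e_k$ with a common witness, which lies to the right of $e_k$ and to the left of the next mark, if there is one.

The state is the word of types. The empty configuration has the empty state.

Assume such a splitting. The witness of a piece lies to the left of all later pieces. So a placement at or after a mark can be made illegal only by a mark of the same piece. It follows that:

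- placement at the front is legal;
- both placements at and after a mark of type $F$ are legal;
- in a piece of type $G_k$, placement at $e_1$ is legal, and every other placement falls between the surviving mark $e_1$ and its witness.

Now perform a legal move. Every surviving mark to the left of $t$ sees $t$. By legality, it sees nothing to the right of $t$. So these marks, if there are any, have the common witness $t$ and form a single piece of type $G$.

The new mark, if there is one, comes next. Its bottom is the largest letter, so it has type $F$.

The surviving marks to the right of $t$ keep their witnesses, or still have none. Their pieces are unchanged, except that replacing $e_1$ turns $G_k$ into $G_{k-1}$.

This preserves the splitting and gives the transitions 1–3. ∎

### 2.3. One operator for both systems

The states in Lemma 5 are words of unbounded length, while those in Lemma 4 are pairs. We map both to symmetric polynomials in two variables. Put

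$$u=x+y+xy,\qquad g_k=\frac{x^{k+1}-y^{k+1}}{x-y}\quad(k\ge-1),$$

so that $g_{-1}=0$ and $g_0=1$. For a word $w$, let $\langle w\rangle$ be the product obtained by substituting $u$ for $F$ and $g_k$ for $G_k$. For a pair, put $\langle f,m\rangle=u^fg_m$. We call these polynomials the *weights* of the states.

Define linear operators on $\mathbb Z[x,y]$ by

$$\partial\varphi=\frac{x\,\varphi(x,y)-y\,\varphi(y,x)}{x-y},\qquad K\varphi=\varphi+\partial\!\left(\frac{\varphi(x,y)-\varphi(x,0)}{y}\right).$$

The first is the usual isobaric divided difference. If $\varphi$ is symmetric, then

$$\partial(x^i\varphi)=g_i\,\varphi. \tag{1}$$

**Lemma 6.** For every word $w$,

$$K\langle w\rangle=\langle w\rangle+\sum_{w=\alpha F\gamma}\bigl(g_{|\alpha|+1}+g_{|\alpha|}\bigr)\langle\gamma\rangle+\sum_{w=\alpha G_k\gamma,\ k\ge1}g_{|\alpha|}\,g_{k-1}\,\langle\gamma\rangle. \tag{2}$$

*Proof.* At $y=0$ the polynomial $\langle w\rangle$ equals $x^{|w|}$. Telescoping over the symbols $X$ of $w$ gives

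$$\langle w\rangle-x^{|w|}=\sum_{w=\alpha X\gamma}x^{|\alpha|}\bigl(\langle X\rangle-x^{|X|}\bigr)\langle\gamma\rangle .$$

We have $u-x=y(1+x)$ and $g_k-x^k=y\,g_{k-1}$. Therefore

$$\frac{\langle w\rangle-x^{|w|}}{y}=\sum_{w=\alpha F\gamma}\bigl(x^{|\alpha|+1}+x^{|\alpha|}\bigr)\langle\gamma\rangle+\sum_{w=\alpha G_k\gamma,\ k\ge1}x^{|\alpha|}\,g_{k-1}\,\langle\gamma\rangle .$$

Now apply (1). ∎

**Lemma 7.** For each of the three patterns, fix a configuration whose state has weight $\varphi$, and fix $\beta\in\{0,1\}$. The weights of the states reached by the legal moves with $\beta_t=\beta$ sum to $u^\beta K\varphi$.

*Proof.* For 14-3-2, compare (2) with Lemma 5.

For the other two patterns, apply (2) to $w=G_mF^f$ and put $h=f+m$. This gives

$$K(u^fg_m)=u^fg_m+u^fg_{m-1}+\sum_{j=0}^{f-1}u^j\bigl(g_{h-j}+g_{h-1-j}\bigr)=\sum_{j=0}^{f}u^j\bigl(g_{h-j}+g_{h-1-j}\bigr).$$

Since $g_{-1}=0$, this holds also for $m=0$. Multiplying by $u^\beta$ gives exactly the sum of the weights of the states listed in Lemma 4. ∎

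**Proposition 8.** Let $B\subseteq[n]$, and let $\beta_t=1$ for $t\in B$ and $\beta_t=0$ otherwise. Define

$$\varphi_0=1,\qquad \varphi_t=u^{\beta_t}K\varphi_{t-1}\quad(1\le t\le n).$$

For each $p\in\{\text{14-3-2},\text{2-14-3},\text{3-14-2}\}$, the number of permutations in $\mathrm{Av}_n(p)$ with ascent bottom set $B$ is $\varphi_n(0,0)$.

*Proof.* By Lemma 7 and induction, $\varphi_t$ is the sum of the final weights over all sequences of $t$ legal moves with the prescribed $\beta_1,\dots,\beta_t$. A weight has constant term 1 if the configuration has no marks, and constant term 0 otherwise. So $\varphi_n(0,0)$ counts the legal sequences that end without marks. By Section 2.1, these are the required permutations. ∎

The number $\varphi_n(0,0)$ does not depend on $p$. This proves Theorem 2.

**Example.** Take $n=4$ and $B=\{1\}$. Since $K1=1$, $Kg_1=g_1+1$ and $Ku=u+g_1+1$, we get

$$\varphi_1=u,\quad\varphi_2=u+g_1+1,\quad\varphi_3=u+2g_1+3,\quad\varphi_4=u+3g_1+6.$$

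Indeed, seven permutations of $[4]$ have ascent bottom set $\{1\}$, and each pattern excludes one of them.

## 3. Proof of Theorem 3

We work with the reversed patterns. All words in this section have distinct letters, and maps on permutations are extended to such words by order isomorphism. Let

- $\mathcal P$ be the set of words avoiding 3-14-2, whose occurrences are $c\cdots ad\cdots b$;
- $\mathcal Q$ be the set of words avoiding 3-2-41, whose occurrences are $c\cdots b\cdots da$.

Write $\mathcal P_n$ and $\mathcal Q_n$ for the permutations of $[n]$ in these sets. Write $\mathrm{lrmax}$ and $\mathrm{rlmax}$ for the numbers of left-to-right and right-to-left maxima.

A word of length $m$ has $m+1$ *sites* at which a letter can be inserted. We define active sites separately in the two cases.

- **Case $\mathcal P$.** An *obstruction* at a letter $d$ is a subsequence $c\,d\,b$ with $b<c<d$. The *active* sites are the last site and the sites immediately before unobstructed letters.
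- **Case $\mathcal Q$.** An *obstruction* at $d$ is a subsequence $c\,b\,d$ with $b<c<d$. The *active* sites are the first site and the sites immediately after unobstructed letters.

A new minimum can only play the role of $a$ in an occurrence. So, for a word in either class, the active sites are exactly those at which a new minimum can be inserted without leaving the class. Let $\mathrm{act}$ denote their number, taken with respect to the class under discussion. The empty word has $\mathrm{act}=1$.

We must find a bijection $\mathcal P_n\to\mathcal Q_n$ that preserves $\mathrm{act}$ and the set of values of the left-to-right maxima.

### 3.1. Cutting at the first letter

Let $\pi$ be a nonempty word with first letter $v$. Call a letter *high* if it exceeds $v$, and *low* if it is less than $v$. Let $\sigma$ and $\tau$ be the subwords of high and low letters, respectively.

Let $A_1,\dots,A_r$ be the *blocks*, that is, the maximal factors of $\pi$ consisting of low letters. Then $\tau=A_1\cdots A_r$. The word $\pi$ is obtained by inserting the blocks into $r$ distinct sites of $\sigma$ and prepending $v$.

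**Lemma 9.**

(a) We have $\pi\in\mathcal P$ if and only if $\sigma,\tau\in\mathcal P$, every block occupies an active site of $\sigma$, and each of $A_1,\dots,A_{r-1}$ ends with a right-to-left maximum of $\tau$.

(b) We have $\pi\in\mathcal Q$ if and only if $\sigma,\tau\in\mathcal Q$, every block occupies an active site of $\sigma$, and each of $A_2,\dots,A_r$ begins with a left-to-right maximum of $\tau$.

(c) Suppose $\pi$ lies in the class. Number the active sites of $\sigma$ as $1,2,\dots$, from the right in case $\mathcal P$ and from the left in case $\mathcal Q$. Let $I$ be the set of numbers of the occupied sites. In both cases,

$$\mathrm{act}(\pi)=\begin{cases}\mathrm{act}(\tau)+\min I,& r\ge1,\\ \mathrm{act}(\sigma)+1,& r=0.\end{cases}$$

*Proof.* (a) Suppose $\pi\in\mathcal P$. We check the conditions in turn.

- Let $a$ be the last letter of $A_i$ with $i<r$, and let $d$ be the high letter following it. A later low letter $b>a$ would give the occurrence $v\cdots ad\cdots b$. So $a$ is a right-to-left maximum of $\tau$.
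- Consequently, every ascent of $\tau$ lies inside a block. An occurrence in $\tau$ would therefore be an occurrence in $\pi$. So $\tau\in\mathcal P$.
- An occurrence $c\cdots ad\cdots b$ in $\sigma$ would give one in $\pi$: if a block separates $a$ from $d$, replace $a$ by the last letter of that block. So $\sigma\in\mathcal P$.
- If a block occupied an inactive site, its last letter and an obstruction at the following letter would form an occurrence.

Conversely, suppose the conditions hold and $\pi$ has an occurrence $c\cdots ad\cdots b$. None of $a,b,d$ is $v$. If $a$ is high, the occurrence lies in $\sigma$. If $d$ is low, it lies in $\tau$. Otherwise $a$ ends a block $A_i$ placed just before the high letter $d$. If $b$ is high, then $c\,d\,b$ is an obstruction in $\sigma$, so the site of $A_i$ is inactive. If $b$ is low, then $i<r$ and $a$ is not a right-to-left maximum of $\tau$. Every case is a contradiction.

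(b) Suppose $\pi\in\mathcal Q$.

- Let $a$ be the first letter of $A_i$ with $i>1$, and let $d$ be the high letter preceding it. An earlier low letter $b>a$ would give the occurrence $v\cdots b\cdots da$. So $a$ is a left-to-right maximum of $\tau$.
- Consequently, every descent of $\tau$ lies inside a block, and $\tau\in\mathcal Q$.
- An occurrence $c\cdots b\cdots da$ in $\sigma$ would give one in $\pi$: if a block separates $d$ from $a$, replace $a$ by the first letter of that block. So $\sigma\in\mathcal Q$.
- If a block occupied an inactive site, its first letter and an obstruction at the preceding letter would form an occurrence.

Conversely, suppose the conditions hold and $\pi$ has an occurrence $c\cdots b\cdots da$. As in (a), the letter $d$ must be high and $a$ must begin a block $A_i$. If $b$ is high, then $c\,b\,d$ is an obstruction in $\sigma$, so the site of $A_i$ is inactive. If $b$ is low, then $i>1$ and $a$ is not a left-to-right maximum of $\tau$. Both are contradictions.

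(c) In both cases, $\mathrm{act}$ is one more than the number of unobstructed letters. The letter $v$ is unobstructed. A low letter is obstructed in $\pi$ if and only if it is obstructed in $\tau$. So $v$ and the low letters together supply $\mathrm{act}(\tau)$ unobstructed letters.

Let $d$ be high. In case $\mathcal P$, a low letter $b$ to the right of $d$ gives the obstruction $v\,d\,b$. If there is no such low letter, every obstruction at $d$ lies in $\sigma$. For $r\ge1$, the unobstructed high letters of $\pi$ are therefore the unobstructed letters of $\sigma$ to the right of $A_r$. There are $\min I-1$ of these.

In case $\mathcal Q$, a low letter $b$ to the left of $d$ gives the obstruction $v\,b\,d$. If there is none, every obstruction at $d$ lies in $\sigma$. For $r\ge1$, we obtain the unobstructed letters of $\sigma$ to the left of $A_1$. Again there are $\min I-1$ of these.

For $r=0$, in both cases all $\mathrm{act}(\sigma)-1$ unobstructed letters of $\sigma$ remain unobstructed, and $\mathrm{act}(\tau)=1$. The formula follows. ∎

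By Lemma 9, a nonempty $\tau$ can be cut into blocks at $\mathrm{rlmax}(\tau)-1$ places in case $\mathcal P$, and at $\mathrm{lrmax}(\tau)-1$ places in case $\mathcal Q$. This is the only difference between the two recursions. We remove it with a symmetry of $\mathcal P$.

### 3.2. Exchanging the two kinds of maxima

The next lemma is the contact symmetry of Elizalde and Rubey [4] for lattice paths between two boundaries. We include a short proof.

**Lemma 10.** Let $L_1\le\dots\le L_m$ and $U_1\le\dots\le U_m$ be integers. Consider the weakly increasing integer sequences $z$ with $L_i\le z_i\le U_i$ for all $i$. The polynomial

$$\sum_z X^{\#\{i:\,z_i=U_i\}}\;Y^{\#\{i:\,z_i=L_i\}}$$

is symmetric in $X$ and $Y$.

*Proof.* Sum instead over all sequences within the bounds, with the extra factor $\prod_{i<m}\bigl(1-\mathbf 1[z_i>z_{i+1}]\bigr)$. Expanding this factor gives a signed sum, over partitions of $[m]$ into intervals $[i,j]$, of products of polynomials $D_{ij}$. Here $D_{ij}$ is the total weight of the sequences $z_i>\dots>z_j$ within the bounds.

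The bounds are weakly increasing, so these sequences are exactly the $(j-i+1)$-element subsets of $[L_j,U_i]$, listed in decreasing order. An upper bound can be attained only at index $i$, and a lower bound only at index $j$. So a subset has a factor $X$ if it contains $U_i$, a factor $Y$ if it contains $L_j$, and no other factors. Reflecting the interval $[L_j,U_i]$ shows that $D_{ij}$ is symmetric. ∎

**Lemma 11.** There is a bijection $\iota:\mathcal P_n\to\mathcal P_n$ that preserves $\mathrm{act}$ and exchanges $\mathrm{lrmax}$ with $\mathrm{rlmax}$.

*Proof.* Assume $n\ge1$. Deleting the minimum from a word in $\mathcal P$ leaves a word in $\mathcal P$. Indeed, if the minimum separated $a$ from $d$ in an occurrence in the shorter word, it could replace $a$. So each member of $\mathcal P_n$ is built in a unique way from a single letter by inserting successive new minima at active sites.

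Label a nonempty word in $\mathcal P$ by $(h,k)$, where $h$ and $k$ count the active sites to the left and to the right of its minimum. The first and last sites are active, so $h,k\ge1$. A letter weakly to the left of the minimum is unobstructed if and only if it is a left-to-right minimum. So the first $h$ active sites are those just before the left-to-right minima.

Insert a new minimum at the $i$-th active site from the left. The letters to its right keep their status. The new word has $\min(i,h+1)$ left-to-right minima. Hence the label changes by

$$(h,k)\longrightarrow\bigl(\min(i,h+1),\;h+k+1-i\bigr),\qquad 1\le i\le h+k. \tag{3}$$

Up to exchanging the coordinates, this is the semi-Baxter succession rule of [3].

Different values of $i$ give different labels. So $\mathcal P_n$ is in bijection with the sequences $(h_t,k_t)_{1\le t\le n}$ that start at $(1,1)$ and follow (3).

A new minimum is a left-to-right maximum exactly when $i=1$, and a right-to-left maximum exactly when $i=h+k$. Later insertions do not affect either property. Therefore

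$$\mathrm{lrmax}=\#\{t:h_t=1\},\qquad \mathrm{rlmax}=\#\{t:k_t=1\},\qquad \mathrm{act}=h_n+k_n .$$

Now fix the whole sequence $s_t=h_t+k_t$. It suffices to prove that $(\mathrm{lrmax},\mathrm{rlmax})$ is symmetrically distributed on the permutations with this sequence. For pairs of positive integers, rule (3) says precisely that one of the following holds:

- $s_{t+1}=s_t+1$ and $h_{t+1}\le h_t+1$;
- $s_{t+1}\le s_t$ and $h_{t+1}=h_t+1$.

Put $z_t=t-h_t$ and $\ell_t=t+1-s_t$. The sequence $\ell$ is fixed and weakly increasing. The conditions on the labels become

$$\ell_t\le z_t\le t-1,\qquad z_t\le z_{t+1},\qquad z_t=z_{t+1}\ \text{ whenever }\ \ell_t<\ell_{t+1}.$$

Moreover, $h_t=1$ means $z_t=t-1$, and $k_t=1$ means $z_t=\ell_t$.

Split $[n]$ into maximal intervals on which $\ell$ is strictly increasing. On such an interval $[t',t'']$, the sequence $z$ has a constant value $\zeta$, and the bounds reduce to

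$$\ell_{t''}\le\zeta\le t'-1.$$

The interval contributes 1 to $\mathrm{lrmax}$ if $\zeta=t'-1$, and 0 otherwise. It contributes 1 to $\mathrm{rlmax}$ if $\zeta=\ell_{t''}$, and 0 otherwise.

Both bounds weakly increase from one interval to the next. The only remaining condition is that the values $\zeta$ weakly increase. Lemma 10 now gives the required symmetry. ∎

### 3.3. The bijection

Put $\rho=\mathrm{rlmax}$ in case $\mathcal P$ and $\rho=\mathrm{lrmax}$ in case $\mathcal Q$. By Lemma 9, for $n\ge1$ the permutations of $[n]$ in either class correspond bijectively to tuples $(v,\sigma,\tau,I,J)$ with the following properties.

- We have $v\in[n]$. The words $\sigma$ and $\tau$ belong to the class and have letter sets $\{v+1,\dots,n\}$ and $\{1,\dots,v-1\}$.
- If $\tau$ is empty, then $I=J=\varnothing$.
- Otherwise $I\subseteq[\mathrm{act}(\sigma)]$, $J\subseteq[\rho(\tau)-1]$ and $|I|=|J|+1$.

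Here $I$ records the occupied active sites, numbered as in Lemma 9(c). The set $J$ records which of the permitted cuts of $\tau$, numbered from the left, are used.

We define bijections $\Phi:\mathcal P_n\to\mathcal Q_n$ by induction on $n$, and show at the same time that they preserve $\mathrm{act}$ and the set of left-to-right maxima. The empty word is mapped to itself. For $n\ge1$, put

$$\Phi(v,\sigma,\tau,I,J)=\bigl(v,\ \Phi(\sigma),\ \Phi(\iota(\tau)),\ I,\ J\bigr).$$

By induction and Lemma 11, both $\Phi$ and $\Phi\circ\iota$ are bijections on shorter words, and

$$\mathrm{act}(\Phi(\sigma))=\mathrm{act}(\sigma),\qquad \mathrm{act}(\Phi(\iota(\tau)))=\mathrm{act}(\tau),\qquad \mathrm{lrmax}(\Phi(\iota(\tau)))=\mathrm{rlmax}(\tau).$$

The permitted pairs $(I,J)$ are therefore the same on both sides. So $\Phi$ is a bijection $\mathcal P_n\to\mathcal Q_n$. It preserves $\mathrm{act}$ by Lemma 9(c). The left-to-right maxima of $\pi$ are $v$ together with those of $\sigma$, so their set is preserved too.

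Reversing all permutations proves Theorem 3, and with it Theorem 1. ∎

**Remarks.**

1. Using the involution of Elizalde and Rubey [4] in place of Lemma 10 makes $\iota$, and hence $\Phi$, explicit.
2. The pattern 14-2-3 cannot be added to Theorem 2. Among the permutations of $[5]$ with one descent, five contain 14-2-3 (12534, 14235, 14523, 15234, 25134), whereas six contain 2-41-3 (13524, 23514, 24135, 24513, 25134, 35124).
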